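\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\title{The Capacity of a Class of Diamond Networks is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cd}{C^{\diamond}}

\begin{document}
\maketitle

\begin{abstract}
Diamond networks are considered in which a source feeds two relays through bit-pipes and the relays reach the sink over a multiple access channel (MAC). It is shown that no algorithm computes the capacity to within one bit, or to within any other constant, and that it is undecidable whether the cut-set bound is tight. Both statements hold even if the MAC is deterministic and the two bit-pipes have the same integer capacity. Hence there is no computable single-letter or finite-letter capacity formula, and the upper and lower bounds of Saeedi Bidokhti and Kramer can each be arbitrarily far from capacity. The proof is a reduction from the subgroup tests of Bowen, Chapman, Lubotzky and Vidick. Its main step is a converse that extracts a finite graph from any code that approaches the cut-set bound.
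\end{abstract}

\section{Introduction}

In the diamond network of \cite{Schein}, a source sends one message to one sink with the help of two relays. When the first hop is a pair of noiseless bit-pipes \cite{TK}, the only remaining difficulty is to coordinate the relays. Dependent inputs make better use of the multiple access channel (MAC), but dependence consumes bit-pipe capacity. The same model describes the downlink of a cloud radio access network with two base stations and one user \cite{SKS}. Its capacity has remained open.

Kang and Liu improved the cut-set bound for the Gaussian MAC, see \cite{KLC}. Saeedi Bidokhti and Kramer \cite{SK14} gave a max-min upper bound with an auxiliary channel for all discrete memoryless MACs, and a lower bound based on superposition and Marton's coding. Their later work \cite{SK16} finds the capacity for the binary adder MAC, and for the Gaussian MAC in certain ranges. Further relays and conferencing relays are treated in \cite{SKS,DSS}. For linear deterministic networks the cut-set bound is tight \cite{ADT}. These results lead one to ask for a formula that covers all MACs, or at least all deterministic ones.

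We show that no computable formula exists. The idea is as follows. The input of relay 2 is a list of long data words, part of which the MAC erases. Relay 1 must quote a small portion of every word. The portion is determined by a random seed and by a guess that relay 1 is free to choose. We make the first bit-pipe so small that the cut-set bound is approached only if the words form equal pairs, and each word guesses the seed of its partner, so that one quote serves both. The pairs may join different channel uses, and they form a finite graph of unbounded size. Further seeds force this graph to obey prescribed local rules. Whether such a graph exists, even approximately, is undecidable by the work of Bowen, Chapman, Lubotzky and Vidick \cite{BCLV} and Bowen, Chapman and Vidick \cite{BCV}, which builds on \cite{MIP}.

Undecidability has appeared in network information theory before. Exact problems for network coding and conditional independence are treated in \cite{Li,KY}. Wydaeghe \cite{Wyd} constructed a Gaussian network with many relays whose capacity is a noncomputable number. His introduction also reports Peng's inapproximability results for the relay channel and the one-sided interference channel, a noncomputability result for a deterministic interference channel, and a reduction from the broadcast channel to a diamond network with a noiseless \emph{second} hop. Marton's inner bound for the broadcast channel was shown to be suboptimal in \cite{HLL}. These results do not cover our model, which has one message, two relays, an orthogonal first hop and no noise. We do not use them. Besides \cite{BCLV,BCV}, our outside tools are Marton's coupling inequality \cite{Marton} and the Friedgut--Kalai--Naor theorem \cite{FKN}.

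Section \ref{prel} describes the model and Section \ref{main} states the results. Section \ref{cons} builds a family of MACs from a subgroup test. We prove a lower bound for these MACs in Section \ref{low} and an upper bound in Section \ref{upp}. Section \ref{red} completes the reduction.

\section{Preliminaries}
\label{prel}

\subsection{Notation}
Logarithms have base 2, $[k]=\{1,\ldots,k\}$, and $y^+=\max\{y,0\}$. For a family $(A_v)$ and an index set $\Lambda$ we write $A_\Lambda=(A_v)_{v\in\Lambda}$. The random variable $\imath(A|B)=-\log p(A|B)$ has mean $H(A|B)$. If $A$ takes at most $2^\ell$ values, then
\begin{align}
\E\,[\imath(A|B)-\ell]^+&\le 1,\label{i1}\\
\E\,[\imath(A|B,B')-\imath(A|B)]^+&\le 1,\label{i2}\\
\E\,[\imath(A|B)-\imath(A|B,B')]^+&\le I(A;B'|B)+1.\label{i3}
\end{align}
The first two bounds follow from $(\log y)^+\le y$, because $2^{-\ell}/p(A|B)$ and $p(A|B)/p(A|B,B')$ have mean at most one. The third follows from the second.

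\subsection{Model}
The source maps a uniform message $W$ of $nR$ bits to two strings of $nC_1$ and $nC_2$ bits. Relay $k$ maps the $k$th string to a MAC input $X_k^n$, and the sink estimates $W$ from the output $Y^n$. The capacity $\Cd$ is the supremum of the rates for which the error probability can be made to vanish. The cut-set bound is
\begin{equation}
\max_{p(x_1,x_2)}\min\big\{C_1+C_2,\ C_1+I(X_2;Y|X_1),\ C_2+I(X_1;Y|X_2),\ I(X_1X_2;Y)\big\}.\label{cut}
\end{equation}

We only need deterministic MACs $Y=f(X_1,X_2)$ with finite alphabets, and integers $C_1,C_2$. Such a network is specified by the table of $f$ and the two integers. Let $M_n$ be the largest size of $f^n(\mathcal{E}_1\times\mathcal{E}_2)$ over sets $\mathcal{E}_k\subseteq\mathcal{X}_k^n$ with $|\mathcal{E}_k|\le2^{nC_k}$. Correctly decoded messages have distinct outputs. Conversely, choosing one input pair for each output gives a zero-error code. Since $M_{n+n'}\ge M_nM_{n'}$, we have
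\begin{equation}
\Cd=\lim_{n\to\infty}\tfrac1n\log M_n=\sup_n\tfrac1n\log M_n.\label{Mn}
\end{equation}
In \cite{SK14} the entropies of the two strings are constrained instead of their lengths. This gives the same capacity: repeat the code, keep the typical strings, and split each of the two typical sets into few enough parts of the allowed size.

\subsection{Subgroup tests}
Let $\mathcal{G}$ be a finite nonempty set of generators of a free group with identity $e$. Let $\mathcal{B}$ be the set of group elements of length at most $r$, where $r\ge2$, and let $\mathcal{A}$ be a family of subsets of $\mathcal{B}$. We call $(\mathcal{G},r,\mathcal{A})$ a \emph{test}. A \emph{finite action} assigns to each generator a permutation of one finite nonempty set. A point $i$ of this set is \emph{accepted} if $\{w\in\mathcal{B}:w\cdot i=i\}\in\mathcal{A}$.

\begin{theorem}[\cite{BCLV,BCV}]
\label{AL}
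There is an algorithm that maps each Turing machine to a test with the following properties. If the machine halts, then some finite action has all of its points accepted. If it does not halt, then there is an $\eta>0$ such that in every finite action the fraction of accepted points is at most $1-\eta$.
\end{theorem}

This is the main theorem of \cite{BCV} composed with the reduction from tailored games to subgroup tests in \cite{BCLV}. A test is defined there as a distribution on finitely many challenges, each of which inspects finitely many group elements. To obtain our form, let $\mathcal{B}$ contain these elements and let $\mathcal{A}$ consist of the subsets that pass all challenges of positive probability.

\section{An Uncomputability Theorem}
\label{main}

\begin{theorem}
\label{thm}
Consider diamond networks with a deterministic MAC and integer bit-pipe capacities $C_1=C_2$.
\begin{enumerate}
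\item The set of networks whose capacity is strictly below the cut-set bound is not recursively enumerable. In particular, it is undecidable whether the cut-set bound is tight.
\item For every constant $c>0$, there is no algorithm that takes such a network as input and returns a rational number within $c$ bits of its capacity.
\end{enumerate}
\end{theorem}

Call a function of the network \emph{upper semicomputable} if an algorithm can list rational numbers whose infimum is its value.

\begin{corollary}
\label{cor}
On these networks, every computable lower bound and every upper semicomputable upper bound has an unbounded gap to capacity.
\end{corollary}

\begin{remark}
The lower bound of \cite[Thm.~2]{SK14} has a bounded auxiliary alphabet. So Corollary \ref{cor} applies to it, and to its $k$-letter version for each fixed $k$. The corollary also applies to the max-min upper bound of \cite[Thm.~1]{SK14}, with no limit on the auxiliary alphabet. Indeed, by compactness of the set of input distributions, that bound is the infimum of the bounds given by finite families of rational auxiliary channels.
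\end{remark}

\begin{remark}
Our alphabets grow with the Turing machine. We do not exhibit a single network whose capacity is a noncomputable number, and Theorem \ref{thm} says nothing about the scalar Gaussian MAC.
\end{remark}

\section{A Class of Deterministic MACs}
\label{cons}
Fix a test with $\mathcal{B}\notin\mathcal{A}$, and put $\kappa=|\mathcal{B}|$. From now on, the constants in $O(\cdot)$ depend only on the test.

\subsection{Assemblies}
We first restate the test as a matching problem. Fix a set of \emph{names}, with as many elements as there are group elements of length at most $3r$. A \emph{view} is a map $g$ from $\mathcal{B}$ to the names. A \emph{type} is a pair of views $t=(g,g')$ such that $g(e)$ and $g'(e)$ are distinct and both lie in
$$\mathcal{W}_t=g(\mathcal{B})\cap g'(\mathcal{B}).$$
Its reverse is $\bar t=(g',g)$. A \emph{state} consists of a view $g$ and of views $g_c$, $c\in g(\mathcal{B})$, such that
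\begin{enumerate}
\item[(a)] $\{w:g(w)=g(e)\}\in\mathcal{A}$;
\item[(b)] $g_{g(e)}=g$, and for $c\ne g(e)$ we have $g_c(e)=c$ and $(g,g_c)$ is a type;
\item[(c)] $g_{g(w)}(a)=g(aw)$ whenever $a$ is a generator or its inverse and $w$ has length less than $r$.
\end{enumerate}
A \emph{vertex} in this state has view $g$ and name $g(e)$. It has one \emph{port} of type $(g,g_c)$ for each $c\in g(\mathcal{B})\setminus\{g(e)\}$. Let $m_\sigma$ be the number of ports in state $\sigma$, and let $m=\sum_\sigma m_\sigma$. We have $1\le m_\sigma<\kappa$, since $\mathcal{B}\notin\mathcal{A}$.

An \emph{assembly} is a finite nonempty set of vertices with a partial matching of their ports, in which matched ports have reverse types. If the port $c$ of vertex $i$ is matched to a port of $j$, we call $j$ a neighbor of $i$ and write $j=i[c]$. We also put $i[g(e)]=i$. Note that $j=i[c]$ has view $g_c$ and name $c$, and that $j[g(e)]=i$. A vertex $i$ is \emph{sound} if all ports of $i$ and of its neighbors are matched, and
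\begin{equation}
i[c]=j[c]\quad\text{for all }c\in\mathcal{W}_t\label{sound}
\end{equation}
whenever $j$ is the neighbor of $i$ at a port of type $t$.

\begin{lemma}
\label{asm}
If some finite action has all points accepted, then some assembly has all vertices sound. Conversely, if a fraction $\epsilon$ of the vertices of an assembly is not sound, then some finite action has a fraction at least $1-\kappa^2\epsilon$ of accepted points.
\end{lemma}

\begin{proof}
Given the action, name its points greedily so that distinct points at distance at most $3r$ have distinct names. Let the view of $i$ map $w$ to the name of $w\cdot i$. Let $i[c]$ be the unique point of $\mathcal{B}\cdot i$ named $c$, and let $g_c$ be its view. Then (a)--(c) hold, and the ports of points at distance at most $r$ are matched in the obvious way. The two points in \eqref{sound} have the same name and distance at most $3r$, so they coincide.

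Conversely, for a generator $a$ and a sound vertex $i$ with view $g$, put $a\cdot i=i[g(a)]$. If $g'$ is the view of $j=a\cdot i$, then (c) gives $j[g'(a^{-1})]=j[g(e)]=i$. So this partial map is injective, and we extend it to a permutation. If $i$ and its neighbors are sound, the same calculation gives $a^{-1}\cdot i=i[g(a^{-1})]$.

Now suppose that all vertices within distance two of $i$ are sound. This excludes a fraction at most $\kappa^2\epsilon$. We claim that $w\cdot i=i[g(w)]$ for all $w\in\mathcal{B}$. Indeed, if $j=w\cdot i=i[g(w)]$ and $w$ has length less than $r$, then (c) and \eqref{sound} give $a\cdot j=j[g(aw)]=i[g(aw)]$ for every generator or inverse $a$. Hence $w\cdot i=i$ if and only if $g(w)=g(e)$, and $i$ is accepted by (a).
\end{proof}

\subsection{The channel}
Assign to the types distinct nonnegative multiples $o_t$ of $\kappa+1$. For a parameter $K$, put
$$k_t=K+o_t,\qquad K_0=\kappa+2\max_to_t,\qquad\delta=\frac1{20\kappa},\qquad L=K^2,\qquad\tau=L^{-2}.$$
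We call $K$ \emph{admissible} if it is a power of two, $K\ge\max\{8,m,K_0+2\}$, and $1+8\log L\le\delta L/2$. All large powers of two are admissible. Let $\mathcal{N}_K$ be the finite set of vectors $\nu=(\nu_\sigma)$ of nonnegative integers with
\begin{equation}
K\le N_0:=\sum_\sigma\nu_\sigma m_\sigma\le K+m,\qquad|\nu(t)-\nu(\bar t)|\le m\ \text{ for all }t,\label{net}
\end{equation}
where $\nu(t)$ is the sum of $\nu_\sigma$ over the states that have a port of type $t$.

Fix an admissible $K$ and $\nu\in\mathcal{N}_K$. One channel use contains $\nu_\sigma$ vertices in each state $\sigma$, and hence $N_0$ ports. No matching is built into the channel. A \emph{digit} is a string of $L$ bits.

\paragraph{Seeds}
Each port $v$ of type $t$ has a seed $S_v$ of $k_t$ digits and an erasure seed in $[L]$. The port is \emph{erased} if the latter equals 1. Each vertex $i$ has a seed $S_i$ of one digit. Let $s$ be the list of all seeds of one channel use, and let $R_0$ be its length in bits.

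\paragraph{Guesses and selectors}
Each port $v$ of type $t$ has a guess $Q_v$ of $k_{\bar t}$ digits. Each vertex $i$ with view $g$ has a guess $G_i(c)$ of one digit for every $c\in g(\mathcal{B})\setminus\{g(e)\}$, and we put $G_i(g(e))=S_i$. The \emph{selector} of a port $v$ of type $t$ at vertex $i$ is
$$U_v=\big(\{(t,S_v),(\bar t,Q_v)\},\ (G_i(c))_{c\in\mathcal{W}_t}\big).$$
Given the type, this is a string of $k_t+k_{\bar t}+|\mathcal{W}_t|\le2K+K_0\le3K$ digits. Its first entry is an unordered pair, so ports of reverse types can have equal selectors. Let $\mathcal{U}$ be the set of all possible selectors, and put
$$\Omega=[L^2]^{\mathcal{U}},\qquad\Phi(u)=\{\omega\in\Omega:\omega_u=1\}.$$
Under the uniform distribution on $\Omega$, the sets $\Phi(u)$ are independent events of probability $\tau$.

\paragraph{Inputs and output}
Relay 2 sends for each port a \emph{data word} $D_v=(D_{v,\omega})_{\omega\in\Omega}$. Its entries have $\ell=L^5$ bits, so it has $b=\ell|\Omega|$ bits in all. Relay 1 sends the seeds $s$, the guesses, and for each port a \emph{quote} $Z_v$ of $\tau b$ bits. The input pair is \emph{valid} if $Z_v=(D_{v,\omega})_{\omega\in\Phi(U_v)}$ for every port. Let $F(s,D)$ consist of $s$ and the data words of the ports that $s$ does not erase. The output is
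$$Y=\begin{cases}F(s,D)&\text{if the input pair is valid,}\\F(s_0,D)&\text{otherwise,}\end{cases}$$
where $s_0$ is a fixed list of seeds. The bit-pipe capacities are the integers
\begin{equation}
C_1=R_0+\tau Kb/2,\qquad C_2=(1-\tau)Kb/2.\label{rates}
\end{equation}

The following estimates are immediate, since $\tau^2b=L|\Omega|$ and $L\ge64$:
\begin{equation}
R_0\le4KLN_0,\quad\log|\mathcal{X}_1|\le2\tau bN_0,\quad20KL\le\tau^2b,\quad64|\Omega|\le\tau^2b,\quad2^{-L}\le\tau^5.\label{size}
\end{equation}
The cut-set bound of this network equals
$$R^\star=R_0+C_2.$$
It is at most $R^\star$ because $H(Y|X_2)\le R_0$. To attain this value in \eqref{cut}, take independent uniform seeds and data, zero guesses, and valid quotes. Then $H(Y|X_2)=R_0$ and $H(Y|X_1)=(1-1/L)(1-\tau)N_0b\ge C_2$, and also $H(Y)\ge R^\star$.

\section{A Lower Bound}
\label{low}

\begin{proposition}
\label{plow}
Suppose that some assembly has all vertices sound. Then for every admissible $K$ there is a $\nu\in\mathcal{N}_K$ for which $\Cd=R^\star$.
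\end{proposition}

\begin{proof}
Let the assembly have $n$ ports, and $n_\sigma$ vertices in state $\sigma$. Put $\nu_\sigma=\lceil Kn_\sigma/n\rceil$. Types $t$ and $\bar t$ occur equally often in the assembly, so \eqref{net} holds.

\paragraph{Codebook construction}
Each block of $n$ channel uses has room for $K$ disjoint copies of the assembly. The other vertices are idle, and have zero data and zero guesses. There are $K/2$ matched pairs of ports per channel use. Take a code for the erasure channel with $b$-bit symbols and erasure probability $\tau$, and assign one code symbol to each pair.

\paragraph{Encoding}
Split the message as $(W_1,W_2)$, where $W_1$ has rate $R_0$ and is the sequence of all seeds. Relay 2 receives $W_2$, encodes it, and writes each code symbol on both ports of its pair. Relay 1 receives $W_1$. It sets $Q_v=S_{v'}$ whenever $v$ is matched to $v'$, and $G_i(c)=S_{i[c]}$. By \eqref{sound}, matched ports have equal selectors, and so they need the same quote. The source sends this quote to relay 1 once. The total rate to relay 1 is $C_1$.

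\paragraph{Decoding and error analysis}
All input pairs are valid, so the sink reads $W_1$. It sees a code symbol unless both ports of the pair are erased. These events have probability $L^{-2}=\tau$, and are independent of each other and of $W_2$. So $W_2$ can have any rate below $(1-\tau)Kb/2=C_2$.
\end{proof}

\section{An Upper Bound}
\label{upp}

\begin{proposition}
\label{pupp}
If $\Cd=R^\star$ for an admissible $K$ and some $\nu\in\mathcal{N}_K$, then there is an assembly in which the fraction of vertices that are not sound is $O(1/K)$.
\end{proposition}

We assume $\Cd=R^\star$ throughout this section. For a block length $n$, let $\mathcal{V}$ be the set of the $N=nN_0$ ports in $n$ channel uses, and let $\mathcal{I}$ be the set of those that are not erased. Write $D$, $U$, $Z$ for the data, selectors and quotes of all ports. Put
$$H_0=nKb/2,\qquad\text{so that}\qquad\big(\tfrac12-O(1/K)\big)Nb\le H_0\le\tfrac12Nb.$$

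\subsection{Making the seeds independent}

\begin{lemma}
\label{ideal}
For some $n$ there is a distribution on valid input sequences under which all seeds are uniform, mutually independent and independent of $D$, and
\begin{equation}
H(D_{\mathcal{I}}|\mathcal{I})\ge H_0-\tau Nb,\qquad H(U,Z)\le\tau H_0+\tau^2Nb.\label{AB}
\end{equation}
\end{lemma}

\begin{proof}
Let $\epsilon>0$. By \eqref{Mn} there are inputs $X_1^n$ and $X_2^n=D$ with $H(X_k^n)\le nC_k$ and $H(Y^n)\ge n(R^\star-\epsilon)$. Let $S'$ be the sequence of seed lists shown in $Y^n$. Then $Y^n=F^n(S',D)$, and hence $H(S'|D)\ge n(R_0-\epsilon)$.

Marton's inequality \cite{Marton} states that a distribution on $n$-tuples with divergence $\mathsf{d}$ bits from a product distribution can be coupled to it with expected Hamming distance at most $\sqrt{n\mathsf{d}}$. Apply it for each value of $D$ and use Jensen's inequality. We obtain a uniform sequence $S$ of seed lists, independent of $D$, that differs from $S'$ in at most $n\sqrt\epsilon$ channel uses on average.

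In each channel use where $S$ differs from $S'$ or equals $s_0$, replace the input of relay 1 by the valid input with the seeds of $S$ and zero guesses. In all other channel uses the input pair is already valid and carries the seeds of $S$. Describing the positions and values of the changes gives
\begin{align*}
H(U,Z)&\le nC_1+n+n(\sqrt\epsilon+2^{-R_0})\log|\mathcal{X}_1|,\\
n(R^\star-\epsilon)&\le H(F^n(S,D))+n+n\sqrt\epsilon\log|\mathcal{Y}|.
\end{align*}
We have $H(F^n(S,D))=nR_0+H(D_{\mathcal{I}}|\mathcal{I})$ and $R_0\ge L$. For small $\epsilon$, \eqref{AB} now follows from \eqref{rates} and \eqref{size}.
\end{proof}

We fix this distribution. The guesses may depend on the data and on all seeds in any way.

\subsection{The cost of dependence}
For $\Lambda\subseteq\mathcal{V}$ and a value $d$ of $D$, let
$$\mathcal{T}(\Lambda,d)=\{v\notin\Lambda:\ H(U_v|U_\Lambda,D=d)\le\delta L\}.$$
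These are the ports whose selectors are \emph{tied} to those of $\Lambda$. Fix any order on $\mathcal{V}\setminus\Lambda$. Let $D_{<v}$ be the data of the ports outside $\Lambda$ that precede $v$, and put
$$\Delta_v=\imath(D_v|D_{<v})-\imath(D_v|D_{<v},D_\Lambda).$$
The next lemma says that the quotes cost at least about $\tau H(D)$ bits, and cost more if a word depends on $D_\Lambda$ while its selector is not tied to $\Lambda$.

\begin{lemma}
\label{key}
Let $\rho=\delta/(6K)$. For every $\Lambda$ and every order,
$$\frac{H(U,Z)}\tau\ge H(D)+\rho\sum_{v\notin\Lambda}\E\big[\one\{v\notin\mathcal{T}(\Lambda,D)\}\,\Delta_v^+\big]-5\tau Nb.$$
\end{lemma}

\begin{proof}
We use two facts. First, for any ordered family $A=(A_j)$, any random variable $T$, and any random index set $\Psi$,
\begin{equation}
\E\sum_{j\in\Psi}\imath(A_j|A_{<j},T)\le H(\Psi,A_\Psi|T).\label{kraft}
\end{equation}
Indeed, for fixed $\Psi$, $A_\Psi$ and $T$, the product $\prod_{j\notin\Psi}p(a_j|a_{<j},T)$ is a distribution on the remaining entries. So the expected sum over $j\notin\Psi$ is at least $H(A|\Psi,A_\Psi,T)\ge H(A|T)-H(\Psi,A_\Psi|T)$. The expected sum over all $j$ is $H(A|T)$, and \eqref{kraft} follows.

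Second, for a function $y$ on $\Omega$ write $y(\Phi)=\sum_{\omega\in\Phi}y_\omega$. If $0\le y\le\ell$, then the list
$$\mathcal{L}(y)=\{u\in\mathcal{U}:\ y(\Phi(u))<\tau y(\Omega)-\tau^2b\}$$
has at most $\tau^{-4}$ elements. This is Bessel's inequality: under the uniform distribution the functions $\one_{\Phi(u)}-\tau$ are orthogonal, and they and $y/\ell$ have norm at most one.

\emph{Step 1.} Order the entries $D_{v,\omega}$ port by port, with the ports of $\Lambda$ first and the others in the given order. Let $\alpha_{v,\omega}=\imath(D_{v,\omega}|\text{all earlier entries})$, so that $\sum_v\E\,\alpha_v(\Omega)=H(D)$. Put $T=(U_\Lambda,Z_\Lambda)$. For $v\notin\Lambda$, let $B_{v,\omega}$ denote the earlier entries outside $\Lambda$, and put
$$\beta_{v,\omega}=\imath(D_{v,\omega}|B_{v,\omega},T),\qquad\gamma_{v,\omega}=\imath(D_{v,\omega}|B_{v,\omega}),\qquad y_{v,\omega}=\min\{(\beta_{v,\omega}-\alpha_{v,\omega})^+,\ell\}.$$
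Write $\Phi_v=\Phi(U_v)$. Applying \eqref{kraft} to both terms of $H(U,Z)=H(T)+H(U,Z|T)$ gives
$$H(U,Z)\ge\sum_{v\in\Lambda}\E\,\alpha_v(\Phi_v)+\sum_{v\notin\Lambda}\E\,\beta_v(\Phi_v).$$
We have $\beta\ge\alpha+y-(\alpha-\beta)^+$ entrywise. Compare both $\alpha_{v,\omega}$ and $\beta_{v,\omega}$ with $\imath(D_{v,\omega}|B_{v,\omega},D_\Lambda,U_\Lambda)$, noting that $(D_\Lambda,U_\Lambda)$ determines $T$. By \eqref{i2}, \eqref{i3} and the chain rule, the sum of $\E(\alpha-\beta)^+$ over all entries outside $\Lambda$ is at most $H(U)+2N|\Omega|$. Therefore
\begin{equation}
H(U,Z)\ge\sum_v\E\,\alpha_v(\Phi_v)+\sum_{v\notin\Lambda}\E\,y_v(\Phi_v)-H(U)-2N|\Omega|.\label{s1}
\end{equation}

\emph{Step 2.} The list $\mathcal{L}(\min\{\alpha_v,\ell\})$ is a function of $D$. The selector $U_v$ contains the seed $S_v$, which is uniform and independent of $D$. So $U_v$ lies in this list with probability at most $\tau^{-4}2^{-L}\le\tau$. Using \eqref{i1} to remove the truncation, we get
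\begin{equation}
\sum_v\E\,\alpha_v(\Phi_v)\ge\tau H(D)-\tau N|\Omega|-2\tau^2Nb.\label{s2}
\end{equation}

\emph{Step 3.} The list $\mathcal{L}(y_v)$ is a function of $(D,U_\Lambda)$. By Fano's inequality for lists,
$$H(U_v|U_\Lambda,D=d)\le1+8\log L+3KL\Pr(U_v\notin\mathcal{L}(y_v)\mid D=d).$$
Since $K$ is admissible, this probability is at least $\rho$ whenever $v\notin\mathcal{T}(\Lambda,d)$. Next, $y_v\ge0$ and $y_v\ge\beta_v-\alpha_v-(\beta_v-\ell)^+$, while $\gamma_v(\Omega)-\alpha_v(\Omega)=\Delta_v$. Hence
$$y_v(\Omega)\ge\Delta_v^+-\sum_\omega\big[(\gamma_{v,\omega}-\beta_{v,\omega})^++(\beta_{v,\omega}-\ell)^+\big].$$
By \eqref{i1} and \eqref{i3}, the subtracted terms, summed over $v$, have mean at most $H(T)+2N|\Omega|$. Moreover, $H(T)\le H(U)+\tau Nb$. We now use
$$y_v(\Phi_v)\ge\tau\one\{U_v\notin\mathcal{L}(y_v)\}\,y_v(\Omega)-\tau^2b$$
and the fact that $\Delta_v$ is a function of $D$. This gives
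\begin{equation}
\sum_{v\notin\Lambda}\E\,y_v(\Phi_v)\ge\tau\rho\sum_{v\notin\Lambda}\E\big[\one\{v\notin\mathcal{T}(\Lambda,D)\}\Delta_v^+\big]-2\tau^2Nb-\tau H(U)-2\tau N|\Omega|.\label{s3}
\end{equation}

The error terms in \eqref{s1}--\eqref{s3} add up to at most $4\tau^2Nb+2H(U)+5N|\Omega|$. By $H(U)\le3KLN$ and \eqref{size}, this is at most $5\tau^2Nb$.
\end{proof}

Combining Lemma \ref{key} with \eqref{AB} and $H(D)\ge H(D_{\mathcal{I}}|\mathcal{I})$, we have
\begin{align}
H(D)-H(D_{\mathcal{I}}|\mathcal{I})&\le7\tau Nb,\label{c1}\\
\sum_{v\notin\Lambda}\E\big[\one\{v\notin\mathcal{T}(\Lambda,D)\}\Delta_v^+\big]&\le7\tau Nb/\rho.\label{c2}
\end{align}
It matters that $\mathcal{T}(\Lambda,D)$ does not depend on the order used in \eqref{c2}.

\subsection{One class for each port}
Put each port $v$ into one of $L$ classes $\mathcal{R}_1,\ldots,\mathcal{R}_L$, uniformly and independently of everything else. Let $k(v)$ be the index of its class, and let
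$$\mathcal{J}_v=\{l\ne k(v):\ v\in\mathcal{T}(\mathcal{R}_l,D)\}.$$
Let $J=|\mathcal{J}_v|$ for a uniformly chosen port $v$.

\begin{lemma}
\label{oneclass}
We have $\E J\le1+O(1/K)$ and $\Pr(J\ne1)=O(1/K)$.
\end{lemma}

\begin{proof}
Fix $\Lambda$ and $d$, and write $\mathcal{T}=\mathcal{T}(\Lambda,d)$. The seeds of the ports in $\Lambda\cup\mathcal{T}$ are uniform given $D=d$, and they are contained in the selectors. So
$$K(|\Lambda|+|\mathcal{T}|)\le\tfrac1LH(U_{\Lambda\cup\mathcal{T}}|D=d)\le(2K+K_0)|\Lambda|+\delta|\mathcal{T}|.$$
Thus $|\mathcal{T}|\le(1+O(1/K))|\Lambda|$. Summing over the classes proves the first claim.

Fix an order $<$ on $\mathcal{V}$, and let $\prec$ be an independent uniform order on $[L]$. Consider a port $v$ with $k=k(v)$. For $\Gamma\subseteq[L]\setminus\{k\}$, put
$$\varphi_v(\Gamma)=\imath\big(D_v\,\big|\,(D_{\mathcal{R}_l})_{l\in\Gamma},\ (D_{v'})_{v'\in\mathcal{R}_k,\,v'<v}\big),$$
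where $\imath$ is evaluated for the given partition. Let $\Gamma_l$ be the set of indices other than $k$ that precede $l$ in $\prec$. Each class has the same distribution as the set of erased ports. So the chain rule gives
\begin{equation}
\sum_v\E\,\varphi_v(\Gamma_{k(v)})=H(D),\qquad\sum_v\E\,\varphi_v([L]\setminus\{k(v)\})=L\big(H(D)-H(D_{\mathcal{I}}|\mathcal{I})\big).\label{chain}
\end{equation}
If no element of $\mathcal{J}_v$ follows $k$, we add the classes after $k$ one at a time and telescope. In all cases we obtain
\begin{align}
\varphi_v(\Gamma_k)\le{}&b\,\one\{k\prec l\text{ for some }l\in\mathcal{J}_v\}+[\varphi_v(\Gamma_k)-b]^++\varphi_v([L]\setminus\{k\})\nonumber\\
&+\sum_{l\notin\mathcal{J}_v,\ l\ne k}\big[\varphi_v(\Gamma_l)-\varphi_v(\Gamma_l\cup\{l\})\big]^+.\label{tele}
\end{align}

Condition on $D$ and the partition, which determine $\mathcal{J}_v$. The indicator in \eqref{tele} has mean $|\mathcal{J}_v|/(|\mathcal{J}_v|+1)$. By exchanging $k$ and $l$ in $\prec$, we see that $\Gamma_l$ has the same distribution as $\Gamma_k\setminus\{l\}$. With the latter set in place of $\Gamma_l$, the $l$th bracket is exactly $\Delta_v$ for $\Lambda=\mathcal{R}_l$, where the other ports are ordered first by class according to $\prec$ and then by $<$. This order is the same for all $v$. So for each $l$, \eqref{c2} bounds the expected sum of these terms over $v$.

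Summing \eqref{tele} over $v$, and using \eqref{i1}, \eqref{c1} and \eqref{chain}, we have
$$H(D)\le Nb\,\E\frac J{J+1}+N+7L\tau Nb\Big(1+\frac1\rho\Big).$$
Here $L\tau/\rho=6/(\delta K)$ and $H(D)\ge H_0-\tau Nb$. Thus $\E[J/(J+1)]\ge\frac12-O(1/K)$. Finally,
$$\frac{J+1}4-\frac J{J+1}=\frac{(J-1)^2}{4(J+1)}\ge\frac1{12}\one\{J\ne1\},$$
and the left side has mean $O(1/K)$.
\end{proof}

\subsection{Finding the partner}
We pass from one class to one port. The Friedgut--Kalai--Naor theorem \cite{FKN}, \cite[Sec.~2.5]{OD} states that a function $\{-1,1\}^j\to\{-1,1\}$ with Fourier weight at least $1-\epsilon$ on degree one agrees with a coordinate, or with its negative, outside a fraction at most $c_0\epsilon$ of the cube. Here $c_0$ is an absolute constant.

\begin{lemma}
\label{dict}
Let $\chi$ be a $\{0,1\}$-valued function on the subsets of a finite nonempty set. Split the set into $L$ classes as above, where $8$ divides $L$. Let $\epsilon$ be the probability that the number of indices $l$ with $\chi(\mathcal{R}_l)=1$ differs from one. Then there is an element $z$ with $\Pr(\chi(\mathcal{R}_1\cup\{z\})=0)\le c_1\epsilon$, where $c_1$ is an absolute constant.
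\end{lemma}

\begin{proof}
Let $l^\star$ be the unique such index when there is exactly one. On that event it is uniform, by symmetry. For $\Gamma\subset[L]$ of size $L/2$, put
$$A_\Gamma=\bigcup_{l\in\Gamma}\mathcal{R}_l,\qquad\xi_\Gamma=\max_{l\in\Gamma}\chi(\mathcal{R}_l).$$
Let $\psi(A)$ be a most likely value of $\xi_\Gamma$ given $A_\Gamma=A$. The function $\psi$ does not depend on $\Gamma$. Given $A_\Gamma$, the variables $\xi_\Gamma$ and $\xi_{\Gamma^c}$ are independent. So
$$\Pr(\xi_\Gamma\ne\psi(A_\Gamma))\le\Pr(\xi_\Gamma\ne1-\xi_{\Gamma^c})\le\epsilon.$$

Let $w_j$ be the Fourier weight of $(-1)^\psi$ on degree $j$. Since $A_\Gamma$ is a uniform subset, $w_0\le(3\epsilon)^2$. Take $\Gamma,\Gamma'$ whose symmetric difference has size $L/4$. Then $A_\Gamma$ and $A_{\Gamma'}$ are uniform subsets with correlation $1/2$ in each coordinate, and $\Pr(\psi(A_\Gamma)\ne\psi(A_{\Gamma'}))\le\frac14+3\epsilon$. Hence
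$$\tfrac12-6\epsilon\le\sum_j2^{-j}w_j\le w_0+\tfrac12w_1+\tfrac14(1-w_1),$$
and $w_1\ge1-60\epsilon$. So there is an element $z$ such that $\psi(A)$ is $60c_0\epsilon$-close to $\one\{z\in A\}$ or to $\one\{z\notin A\}$.

Now choose $\Gamma$ uniformly at random. Except with probability $(60c_0+2)\epsilon$, the index $l^\star$ exists and $\one\{l^\star\in\Gamma\}$ equals $\one\{k(z)\in\Gamma\}$ in the first case, or $\one\{k(z)\notin\Gamma\}$ in the second. The second equality fails with probability at least $1/3$ for any values of $l^\star$ and $k(z)$. In that case $\epsilon$ exceeds an absolute constant and the claim is trivial. The first equality fails with probability at least $1/2$ whenever $l^\star\ne k(z)$. So in the first case $\chi(\mathcal{R}_{k(z)})=1$ except with probability $2(60c_0+2)\epsilon$. The class $\mathcal{R}_{k(z)}$ has the same distribution as $\mathcal{R}_1\cup\{z\}$.
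\end{proof}

For each $d$ and $v$, apply Lemma \ref{dict} to
$$\chi(A)=\one\{H(U_v|U_A,D=d)\le\delta L\},\qquad A\subseteq\mathcal{V}\setminus\{v\}.$$
For $l\ne k(v)$ we have $\chi(\mathcal{R}_l)=1$ if and only if $l\in\mathcal{J}_v$. By symmetry, $\chi(\mathcal{R}_{k(v)}\setminus\{v\})=1$ has probability $\E[\,|\mathcal{J}_v|\mid D=d\,]/(L-1)$. So by Lemma \ref{oneclass}, the average of $\epsilon$ over $D$ and $v$ is $O(1/K)$.

The element given by Lemma \ref{dict} depends only on $d$ and $v$. Also, $\E|\mathcal{R}_1|=N/K^2$. By averaging, we can therefore fix a value $d$, a set $\mathcal{R}$ with $|\mathcal{R}|=O(N/K^2)$, and a map $\pi:\mathcal{V}\to\mathcal{V}$ without fixed points such that
\begin{equation}
h(U_v|U_{\pi(v)})\le\delta\label{partner}
\end{equation}
for all but $O(N/K)$ ports. Here and below,
$$h(\cdot)=\tfrac1LH(\cdot\mid U_{\mathcal{R}},D=d)$$
is entropy measured in digits.

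\subsection{Counting digits}
List the seeds $S_v$ and $S_i$ in some order. The \emph{deficit} of a seed is its length in digits minus its $h$-entropy given the earlier seeds. The deficits are nonnegative. Since the seeds are uniform given $D=d$, the deficits sum to at most $3K|\mathcal{R}|=O(N/K)$. Call a seed \emph{fresh} if its deficit is at most $\delta$. All but $O(N/K)$ seeds are fresh. By the chain rule, any $j$ distinct fresh seeds have joint $h$-entropy at least their total length minus $j\delta$.

Call a port \emph{good} if its seed is fresh and \eqref{partner} holds. All but $O(N/K)$ ports are good.

\emph{Step 1: $\pi$ is a matching on most ports.}
There are no three distinct good ports $v_1,v_2,v_3$ and port $v$ with $h(U_{v_j}|U_v)\le2\delta$ for all $j$. Otherwise we would have
$$3K-3\delta\le h(S_{v_1},S_{v_2},S_{v_3})\le2K+K_0+6\delta,$$
contrary to $K\ge K_0+2$. So $\pi$ is at most two-to-one on good ports. Let $\mathcal{M}$ be the set of $v$ for which $v$, $\pi(v)$ and $\pi(\pi(v))$ are all good. It misses $O(N/K)$ ports. For $v\in\mathcal{M}$, each of these three selectors has $h$-entropy at most $2\delta$ given the last one. So the three ports are not distinct, which means that $\pi(\pi(v))=v$. Thus $\pi$ is a perfect matching on $\mathcal{M}$.

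\emph{Step 2: most pairs have reverse types.}
Let $v\in\mathcal{M}$ have type $t$ and let $\pi(v)$ have type $t'$. Then
$$k_t+k_{t'}-2\delta\le h(S_v,S_{\pi(v)})\le h(U_v)+\delta\le k_t+k_{\bar t}+\kappa+\delta.$$
The offsets are multiples of $\kappa+1$, so $o_{t'}\le o_{\bar t}$. Equality holds only if $t'=\bar t$. Write $t(v)$ for the type of $v$. Since $\pi$ permutes $\mathcal{M}$,
$$\sum_{v\in\mathcal{M}}\big(o_{\bar t(v)}-o_{t(\pi(v))}\big)=\sum_{v\in\mathcal{M}}\big(o_{\bar t(v)}-o_{t(v)}\big)=n\sum_to_t\big(\nu(\bar t)-\nu(t)\big)+O(N/K).$$
By \eqref{net} and $n\le N/K$, this is $O(N/K)$. The terms on the left are nonnegative integers, so only $O(N/K)$ pairs fail to have reverse types. Delete these pairs. What remains is an assembly on the vertices of the $n$ channel uses, with $O(N/K)$ unmatched ports.

\emph{Step 3: most vertices are sound.}
Let $\mathcal{Q}_i$ consist of vertex $i$ and its neighbors. Its members have distinct names. Call $i$ \emph{regular} if all its ports are matched and all vertices in $\mathcal{Q}_i$ have fresh seeds. For a regular vertex $i$, define two objects:
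\begin{itemize}
\item the string $A_i$, formed by $G_i$ and by $(S_v,Q_v)$ for the ports $v$ of $i$;
\item the set $\Sigma_i$ of seeds $S_v,S_{\pi(v)}$ for the ports $v$ of $i$, and $S_j$ for $j\in\mathcal{Q}_i$.
\end{itemize}
The set $\Sigma_i$ consists of fewer than $3\kappa$ distinct fresh seeds. Matched ports have reverse types, so $A_i$ and $\Sigma_i$ have the same length $\lambda_i$ in digits.

For each port $v$ of $i$, the selector $U_v$ is a substring of $A_i$. The selector $U_{\pi(v)}$ contains $S_{\pi(v)}$ and the seed of its own vertex, and $h(U_{\pi(v)}|U_v)\le\delta$. Therefore $h(\Sigma_i|A_i)\le\kappa\delta$. Together with $h(\Sigma_i)\ge\lambda_i-3\kappa\delta$ and $h(A_i)\le\lambda_i$, this gives
\begin{equation}
h(A_i|\Sigma_i)\le4\kappa\delta,\qquad h(A_i)\ge\lambda_i-4\kappa\delta.\label{full}
\end{equation}

Let $i$ and $j$ be regular neighbors, joined at a port $v$ of $i$ of type $t$. By \eqref{partner} and \eqref{full},
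$$h(U_v|\Sigma_i)\le4\kappa\delta,\qquad h(U_v|\Sigma_j)\le5\kappa\delta,\qquad h(U_v)\ge k_t+k_{\bar t}+|\mathcal{W}_t|-4\kappa\delta.$$
Only one matched pair joins $i$ to $j$. So the seeds common to $\Sigma_i$ and $\Sigma_j$ are $S_v$, $S_{\pi(v)}$, and those of the vertices in $\mathcal{Q}_i\cap\mathcal{Q}_j$. The inequality $H(A)\le I(B;B')+H(A|B)+H(A|B')$ and freshness now give
\begin{align*}
h(U_v)&\le h(\Sigma_i)+h(\Sigma_j)-h(\Sigma_i\cup\Sigma_j)+9\kappa\delta\\
&\le k_t+k_{\bar t}+|\mathcal{Q}_i\cap\mathcal{Q}_j|+15\kappa\delta.
\end{align*}
Since $19\kappa\delta<1$, we conclude that $|\mathcal{Q}_i\cap\mathcal{Q}_j|\ge|\mathcal{W}_t|$. The vertices in this intersection have distinct names, all of which lie in $\mathcal{W}_t$. So every $c\in\mathcal{W}_t$ is the name of a common vertex, and this is \eqref{sound}.

Hence $i$ is sound whenever $i$ and its neighbors are regular. Degrees are less than $\kappa$, so this fails for only $O(N/K)$ vertices. There are at least $N/\kappa$ vertices in all, and Proposition \ref{pupp} is proved.\hfill$\square$

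\section{Completing the Reduction}
\label{red}

\begin{proof}[Proof of Theorem \ref{thm}]
We first equalize the bit-pipes. By \eqref{rates} and \eqref{size}, $C'=C_2-C_1$ is a positive integer. Give relay 1 an extra input of $C'$ bits that the MAC passes to the sink unchanged, and raise its bit-pipe capacity to $C_2$. The cut-set bound becomes $R^\star+C'$, by the same calculation as before.

The capacity becomes $\Cd+C'$. This rate is clearly achievable. Conversely, a set of at most $2^{n(C_1+C')}$ inputs of relay 1 splits into at most $2^{nC'+1}$ sets, each of which has size at most $2^{nC_1}$ and constant extra input. So $M_n$ grows by a factor at most $2^{nC'+1}$. Thus the new network meets its cut-set bound if and only if $\Cd=R^\star$.

Given a Turing machine, compute the test of Theorem \ref{AL}. If $\mathcal{B}\in\mathcal{A}$, then the one-point action is accepted, and the machine halts. Otherwise we can compute the network for each admissible $K$ and each $\nu\in\mathcal{N}_K$.
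\begin{itemize}
\item If the machine halts, then by Lemma \ref{asm} and Proposition \ref{plow}, for every admissible $K$ some $\nu\in\mathcal{N}_K$ meets the cut-set bound.
\item If it does not halt, then for large $K$ no $\nu\in\mathcal{N}_K$ meets the cut-set bound. Otherwise Proposition \ref{pupp} and Lemma \ref{asm} would give finite actions with a fraction $1-O(1/K)>1-\eta$ of accepted points.
\end{itemize}
Suppose that we could enumerate the networks whose capacity is below the cut-set bound. We could then wait until, for some $K$, all of the finitely many networks with $\nu\in\mathcal{N}_K$ have appeared. This happens if and only if the machine does not halt. So the non-halting machines would be recursively enumerable, which is false. This proves part 1.

By \eqref{Mn}, the network with MAC $f^k$ and bit-pipe capacities $kC_1,kC_2$ has capacity $k\Cd$. An algorithm with error at most $c$ would therefore compute $\Cd$ to within $c/k$ for every $k$. The cut-set bound \eqref{cut} is computable to any precision. We could then enumerate the networks whose capacity is below it, contrary to part 1. This proves part 2.
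\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A computable lower bound with bounded gap contradicts part 2 of Theorem \ref{thm}. Suppose that an upper semicomputable upper bound has bounded gap. Evaluate it on the networks with MAC $f^k$ and bit-pipe capacities $kC_1,kC_2$, and divide by $k$. This yields a computable list of rational numbers with infimum $\Cd$. We could again enumerate the networks whose capacity is below the cut-set bound, contrary to part 1.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Schein}
B.~E. Schein, ``Distributed coordination in network information theory,'' Ph.D. dissertation, MIT, 2001.

\bibitem{TK}
D.~Traskov and G.~Kramer, ``Reliable communication in networks with multi-access interference,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2007.

\bibitem{SKS}
S.~Saeedi Bidokhti, G.~Kramer, and S.~Shamai, ``Capacity bounds on the downlink of symmetric, multi-relay, single receiver C-RAN networks,'' arXiv:1702.01828, 2017.

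\bibitem{KLC}
W.~Kang, N.~Liu, and W.~Chong, ``The Gaussian multiple access diamond channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~11, 2015. arXiv:1104.3300.

\bibitem{SK14}
S.~Saeedi Bidokhti and G.~Kramer, ``Capacity bounds for a class of diamond networks,'' arXiv:1401.6135, 2014.

\bibitem{SK16}
S.~Saeedi Bidokhti and G.~Kramer, ``Capacity bounds for diamond networks with an orthogonal broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~12, 2016. arXiv:1510.00994.

\bibitem{DSS}
M.~Dikshtein, S.~Saeedi Bidokhti, and S.~Shamai, ``Bounds on the capacity of the multiple access diamond channel with cooperating base-stations,'' arXiv:2205.01748, 2022.

\bibitem{ADT}
A.~S. Avestimehr, S.~N. Diggavi, and D.~N.~C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, pp. 1872--1905, 2011.

\bibitem{BCLV}
L.~Bowen, M.~Chapman, A.~Lubotzky, and T.~Vidick, ``The Aldous--Lyons conjecture I: Subgroup tests,'' arXiv:2408.00110, 2024.

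\bibitem{BCV}
L.~Bowen, M.~Chapman, and T.~Vidick, ``The Aldous--Lyons conjecture II: Undecidability,'' arXiv:2501.00173, 2025.

\bibitem{MIP}
Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, and H.~Yuen, ``MIP*\,=\,RE,'' arXiv:2001.04383, 2020.

\bibitem{Li}
C.~T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' arXiv:2205.11461, 2022.

\bibitem{KY}
L.~K\"uhne and G.~Yashfe, ``On entropic and almost multilinear representability of matroids,'' arXiv:2206.03465, 2022.

\bibitem{Wyd}
R.~Wydaeghe, ``The uncomputability of Gaussian network capacity,'' arXiv:2612.51166.

\bibitem{HLL}
M.~Huang, Y.~Liu, and Y.~Liu, ``Sub-optimality of Marton's inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.

\bibitem{Marton}
K.~Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, no.~3, pp. 445--446, 1986.

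\bibitem{FKN}
E.~Friedgut, G.~Kalai, and A.~Naor, ``Boolean functions whose Fourier transform is concentrated on the first two levels,'' \emph{Adv. Appl. Math.}, vol.~29, no.~3, pp. 427--437, 2002.

\bibitem{OD}
R.~O'Donnell, \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
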